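\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\bA{\mathbb A}
\newcommand\bC{\mathbb C}
\newcommand\bO{\mathbb O}
\newcommand\bZ{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\va{\mathbf a}
\newcommand\vb{\mathbf b}
\newcommand\sub{\subseteq}
\newcommand\op{\mathrm{op}}
\newcommand\Sp{\mathrm{Sp}}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{A direct proof that finite $W$-algebras have $1$-dimensional
representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e$ be a nilpotent element of a simple complex Lie algebra $\g$.
We give a short proof, the same for all $\g$ and $e$, that the finite
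$W$-algebra $U(\g,e)$ has a $1$-dimensional representation. For the
types $G_2$, $F_4$, $E_6$ and $E_7$ this is a theorem of Goodwin,
R\"ohrle and Ubly. We map $\g$ to a formal Weyl algebra by solving one
Maurer--Cartan equation, and obtain the representation as a line of
Whittaker vectors. The proof uses neither the classification of
nilpotent orbits nor the minimal model program, and it uses nothing
about $U(\g,e)$ except its definition.
\end{abstract}

\maketitle

\section{Introduction}

To a nilpotent element $e$ of a simple complex Lie algebra $\g$, Premet
\cite{Pr1} attached an associative algebra $U(\g,e)$, called a finite
$W$-algebra. He conjectured in \cite{Pr2} that it always has a
representation of dimension $1$. Losev \cite{Lo1} proved this in the
classical types, and Premet \cite{Pr3} reduced the conjecture to rigid
orbits. Goodwin, R\"ohrle and Ubly \cite{GRU} then settled the types
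$G_2$, $F_4$, $E_6$ and $E_7$ by computing relations in $U(\g,e)$ by
machine, one rigid orbit at a time. The remaining orbits in $E_8$ were
treated by Premet \cite{Pr4}.

The purpose of this note is to give a simpler proof of the following
theorem, which contains \cite[Thm.\ 1.1]{GRU}.

\begin{thm} \label{T:main}
For every simple Lie algebra $\g$ over $\bC$ and every nilpotent
$e \in \g$, the algebra $U(\g,e)$ has a $1$-dimensional representation.
\end{thm}

The proof has three steps. First we embed the orbit of $e$ in a smooth
symplectic variety $Y$ with $H^1(Y,\cO_Y) = H^2(Y,\cO_Y) = 0$; this only
requires resolving du Val surface singularities. Next we use the
vanishing to deform the Taylor expansion at $e$ of the moment map into a
homomorphism from $\g$ to a formal Weyl algebra. Finally we check that
the Whittaker vectors in a cyclic module for this Weyl algebra form a
line, on which $U(\g,e)$ must act.

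\smallskip

The closest earlier work, and the simplest uniform proof known to us, is
due to Losev \cite{Lo5}; see also \cite{Lo4}. The plan of quantizing a
symplectic enlargement of the orbit is his. He takes a
$\mathbb Q$-factorial terminalization of the normalized orbit closure,
which exists by \cite{BCHM} and is smooth outside codimension $4$ by a
theorem of Namikawa. He quantizes its smooth locus by the theory of
Bezrukavnikov and Kaledin \cite{BK}, in graded and equivariant form. He
then passes to $U(\g,e)$ through his decomposition theorem and his
restriction functor for Harish-Chandra bimodules \cite{Lo1,Lo3}.

None of these results is used here. The terminalization can be dropped
because the vanishing of $H^1$ and $H^2$ does not depend on what happens
in codimension $4$. We construct no sheaf of quantized algebras, since a
homomorphism at a single point is enough. We need no grading and no
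group action on the quantization, since it suffices to find a
representation over the field $\bC((t))$. Apart from textbook material,
we rely only on the three classical results stated in
\S\ref{ss:quoted}. Unlike the computation in \cite{GRU}, the proof does
not count the representations.

The individual tools have the following sources. Resolving only in
codimension $2$ goes back to Reid \cite{Re}, and Namikawa \cite{Na} uses
it for Poisson deformations. Section \ref{S:deform} is a stripped-down
form of Fedosov's method \cite{Fe}, in the language of jets and formal
coordinates found in \cite{BK,Ye,VdB}. That quantizations of an orbit
correspond to $1$-dimensional modules was discovered by Moeglin
\cite{Mo} and Losev \cite{Lo2}; Section \ref{S:rep} proves by hand the
small part of this that we need.

\smallskip

Theorem \ref{T:main} is also the input for the two applications in
\cite{GRU}. By \cite[Thm.\ 1.4]{Pr3} it gives modules of the minimal
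dimension allowed by the Kac--Weisfeiler conjecture in large
characteristic. By \cite{Lo1} it gives a completely prime primitive
ideal of $U(\g)$ for each nilpotent orbit.

Section \ref{S:prelim} fixes notation. The three steps occupy Sections
\ref{S:resolve}, \ref{S:deform} and \ref{S:rep}, and Section
\ref{S:example} describes $Y$ in an example of type $G_2$.

\section{Preliminaries} \label{S:prelim}

\subsection{} \label{ss:W}
Since $U(\g,0) = U(\g)$, we may assume that $e \ne 0$. Include $e$ in an
$\mathfrak{sl}_2$-triple $(e,h,f)$, and write $\g(j)$ for the
$j$-eigenspace of $\ad h$. Put $\chi = (e,\cdot) \in \g^*$, where
$(\cdot\,,\cdot)$ is the multiple of the Killing form with $(e,f)=1$.
Then $\chi$ vanishes on $\g(j)$ for $j \ne -2$. Let $\m$ be the sum of
the spaces $\g(j)$ with $j \le -2$ and of a Lagrangian subspace of
$\g(-1)$ for the form $\chi([\cdot\,,\cdot])$. This is a subalgebra with
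$\chi([\m,\m]) = 0$. By definition,
\[
U(\g,e) = \End_{U(\g)}(Q_\chi)^\op, \qquad \text{where }
Q_\chi = U(\g) \otimes_{U(\m)} \bC_\chi .
\]
For any $\g$-module $V$, the algebra $U(\g,e)$ acts by precomposition on
the space of \emph{Whittaker vectors}
\begin{equation} \label{e:Wh}
\Hom_{U(\g)}(Q_\chi,V) = \{ w \in V \mid xw = \chi(x)w
\text{ for all } x \in \m \}.
\end{equation}

Let $G$ be the adjoint group of $\g$, let $\bO = G \cdot \chi$, and
write $\dim \bO = 2n$. The Kirillov--Kostant form $\omega$ makes $\bO$
symplectic. By $\mathfrak{sl}_2$-theory, the centralizer $\g^e$ lies in
$\bigoplus_{j \ge 0} \g(j)$ and has dimension $\dim \g(0) + \dim \g(1)$.
Hence
\begin{equation} \label{e:m}
\m \cap \g^e = 0 \quad \text{and} \quad \dim \m = n.
\end{equation}

\subsection{} \label{ss:Weyl}
Let $z = (z_1,\dots,z_{2n})$ and $t$ be variables, and let
$(\epsilon_{ij})$ be the standard symplectic matrix. For a commutative
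$\bC$-algebra $B$, the \emph{standard bracket} on $B[[z]]$ is
$\{a,b\} = \sum \epsilon_{ij}\, \partial_i a\, \partial_j b$, where
$\partial_i = \partial/\partial z_i$. The Moyal product
\[
a * b = \sum_{k \ge 0} \frac{t^{2k}}{2^k k!} \sum
\epsilon_{i_1j_1} \cdots \epsilon_{i_kj_k}
(\partial_{i_1} \cdots \partial_{i_k} a)
(\partial_{j_1} \cdots \partial_{j_k} b)
\]
on $B[[z,t]]$ is associative. Thus $[a,b]_* = t^{-2}(a*b - b*a)$ is a
Lie bracket, and it reduces to $\{a,b\}$ modulo $t$. The same holds,
with the usual signs, if $B$ is graded-commutative. We call
$A = (\bC[[z,t]],*)$ the \emph{formal Weyl algebra}.

We use the formal Poincar\'e and Darboux lemmas with coefficients in
$B$. The latter says that a continuous $B$-bilinear Poisson bracket on
$B[[z]]$ with $\{z_i,z_j\} \equiv \epsilon_{ij} \bmod (z)$ becomes
standard after a change of the $z_i$ by terms of higher order. To recall
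why, write the corresponding closed $2$-form as
$\eta_0 + \eta_k + \cdots$, where the subscript is the degree of the
coefficients and $k \ge 1$. Then $\eta_k = d\beta$, and the substitution
$z \mapsto z+v$ with $\iota_v \eta_0 = -\beta$ removes $\eta_k$. Now
iterate.

\subsection{} \label{ss:quoted}
We quote the following results.

\begin{enumerate}
\item[(A)] (Hinich \cite{Hi}, Panyushev \cite{Pa}; see also
\cite[\S\S1, 2]{Be}.) The normalization $X$ of $\overline{\bO}$ is
Gorenstein and has rational singularities. The form $\omega$ extends to
a regular $2$-form on any resolution of $X$, or of an open subset of
$X$.
\item[(B)] (See \cite{Du}.) A normal surface with rational Gorenstein
singularities, that is, du Val singularities, is resolved by blowing up
its singular points finitely many times. This resolution is crepant: its
canonical divisor is the pull-back of that of the surface.
\item[(C)] (Jouanolou \cite[Lem.\ 1.5]{Jo}.) For any quasi-projective
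variety $Y$ there is a Zariski locally trivial bundle $Y' \to Y$, with
fibre an affine space, such that $Y'$ is affine.
\end{enumerate}

\section{Removing singularities} \label{S:resolve}

\begin{prop} \label{P:Y}
The symplectic variety $\bO$ is a dense open subset of a smooth
quasi-projective symplectic variety $Y$ such that $\bC[Y] = \bC[X]$ and
$H^1(Y,\cO_Y) = H^2(Y,\cO_Y) = 0$.
\end{prop}

\begin{proof}
Let $X^\circ \sub X$ be the preimage of the union of the orbits of
dimension $2n$ or $2n-2$ in $\overline{\bO}$. There are finitely many
nilpotent orbits, all of even dimension. So $X^\circ$ is open and its
complement has codimension at least $4$. By (A) the affine variety $X$
is Cohen--Macaulay, so the local cohomology of $\cO_X$ along this
complement vanishes in degrees at most $3$. Therefore
\begin{equation} \label{e:depth}
\bC[X^\circ] = \bC[X] \quad \text{and} \quad
H^1(X^\circ,\cO) = H^2(X^\circ,\cO) = 0.
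\end{equation}

Take an orbit $G \cdot \xi \sub \overline{\bO}$ of dimension $2n-2$.
Choose an affine subspace of $\g^*$ through $\xi$ complementary to the
tangent space of this orbit. For a small enough open neighbourhood $S$
of $\xi$ in this subspace, the action map $G \times S \to \g^*$ is
smooth. Put $\Sigma = S \times_{\g^*} X^\circ$. By base change,
$G \times \Sigma \to X^\circ$ is smooth, and counting dimensions shows
that $\Sigma$ is a surface. By (A), $G \times \Sigma$ is normal with
rational Gorenstein singularities, and hence so is $\Sigma$. The images
of finitely many such maps $G \times \Sigma \to X^\circ$ cover
$X^\circ \setminus \bO$.

Now blow up the reduced singular locus of $X^\circ$, and repeat. This
operation commutes with smooth base change, so over $G \times \Sigma$ it
is the process in (B). After finitely many steps we therefore reach a
projective crepant resolution $Y \to X^\circ$, which is an isomorphism
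over $\bO$. As the singularities are rational,
$H^i(Y,\cO_Y) = H^i(X^\circ,\cO)$ for all $i$, and \eqref{e:depth} gives
the cohomological claims.

By (A), $\omega$ extends to a regular form on $Y$, which is closed. The
form $\omega^n$ generates the canonical sheaf of $X^\circ$, because it
does so on $\bO$, whose complement contains no divisor. By crepancy
$\omega^n$ vanishes nowhere on $Y$. Thus $Y$ is symplectic.
\end{proof}

\section{The deformation} \label{S:deform}

\subsection{Input}
Let $Y$ be as in Proposition \ref{P:Y}. Each $x \in \g$ is a linear
function on $\g^*$, and so defines $\mu_x \in \bC[X] = \bC[Y]$. We have
$\{\mu_x,\mu_y\} = \mu_{[x,y]}$, since this holds on $\bO$. The action
of $\g$ on $\bC[Y]$ by the operators $\{\mu_x,\cdot\}$ is the derivative
of the action of $G$ on $\bC[X]$. So $\bC[Y]$ is a direct sum of
finite-dimensional $\g$-modules, and Whitehead's lemma gives
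\begin{equation} \label{e:Whitehead}
H^2(\g,\bC[Y]) = 0.
\end{equation}
In this section we prove the following.

\begin{prop} \label{P:phi}
There are a Poisson isomorphism $\widehat\cO_{\bO,\chi} \cong \bC[[z]]$
and a homomorphism of Lie algebras
$\varphi : \g \to (A,[\cdot\,,\cdot]_*)$ such that $\varphi(x)$ reduces
modulo $t$ to the Taylor series of $\mu_x$ at $\chi$, for all
$x \in \g$.
\end{prop}

We solve this problem at all points of $Y$ simultaneously, because the
obstructions then lie in a group that is zero.

\subsection{Finding coordinates} \label{ss:coords}
Take $Y' \to Y$ as in (C). Let $Z$ be the fibre product over $Y$ of $Y'$
and the bundle of symplectic bases of $T^*Y$. Then $Z$ is smooth, and it
is affine because it is affine over $Y'$. The projection
$\pi : Z \to Y$ is Zariski locally trivial with fibre
$F = \bA^r \times \Sp_{2n}$, for some $r$.

Complete $Z \times Y$ along the graph of $\pi$. The conormal bundle of
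the graph is $\pi^*T^*Y$, which has a tautological symplectic basis.
Since $Z$ is affine, this basis lifts to functions $z_1,\dots,z_{2n}$
vanishing on the graph, and the completed ring of functions is
$\bC[Z][[z]]$. The Poisson bracket of $Y$ induces a $\bC[Z]$-bilinear
bracket on this ring. By the Darboux lemma we may choose the $z_i$ so
that it is standard. A function $a \in \bC[Y]$ pulls back to an element
$\hat a \in \bC[Z][[z]]$. Evaluating coefficients at a point
$\zeta \in Z$ identifies $\widehat\cO_{Y,\pi(\zeta)}$ with $\bC[[z]]$ as
a Poisson algebra, and sends $\hat a$ to the Taylor series of $a$.

Put $K^q = \Omega^q(Z)[[z]]$. There are two differentials on $K$. The
first, $d$, is the de Rham differential applied to the coefficients. The
second, $D$, is induced by the de Rham differential of $Z \times Y$
along the factor $Z$; it satisfies $D\hat a = 0$ for $a \in \bC[Y]$.
Both are continuous derivations of the product and of the bracket, and
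they agree on $\Omega(Z)$. So $D-d$ is a $1$-form on $Z$ with values in
symplectic vector fields in the variables $z$. By the Poincar\'e lemma
these are Hamiltonian, that is,
\[
D = d + \{\theta,\cdot\} \quad \text{for some } \theta \in K^1.
\]
Put $\sigma = d\theta + \frac12\{\theta,\theta\}$. Then
$\{\sigma,\cdot\} = D^2 = 0$, so $\sigma$ does not depend on $z$. The
Bianchi identity $D\sigma = 0$ now says that $\sigma$ is a closed
$2$-form on $Z$.

\subsection{Determining the cohomology}

\begin{lem} \label{L:K}
The map $a \mapsto \hat a$ identifies $\bC[Y]$ with $H^0(K,D)$, and
$H^1(K,D) = H^2(K,D) = 0$.
\end{lem}

\begin{proof}
For $U \sub Y$ open, put $K^q(U) = \Omega^q(\pi^{-1}U)[[z]]$. Suppose
that $U$ is affine, that $\pi^{-1}U \cong U \times F$, and that there is
an \'etale map $s : U \to \bA^{2n}$. The map
\[
(U \times F) \times U \to (\bA^{2n} \times F) \times U, \qquad
(u,p,u') \mapsto (s(u)-s(u'),p,u'),
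\]
is \'etale and commutes with the projections to the last factor. It
takes the graph of $\pi$ isomorphically onto
$\{0\} \times F \times U$. It therefore identifies $(K(U),D)$ with the
de Rham complex of $\bA^{2n} \times F \times U$ relative to $U$,
completed at $0 \in \bA^{2n}$. By the Poincar\'e lemma the cohomology of
this complex is $\bC[U] \otimes H^\bullet_{\mathrm{dR}}(F)$. The group
$\Sp_{2n}$ is connected and has $H^1 = H^2 = 0$. So in degrees $0,1,2$
the cohomology of $K(U)$ is $\bC[U],0,0$.

Cover $Y$ by finitely many such sets $U$. Their intersections have the
same properties. Consider the \v Cech double complex of $K$ for this
cover. Each $K^q$ is a product of copies of $\Omega^q_Z$, and the sets
$\pi^{-1}U$ form an affine cover of the affine variety $Z$. Hence the
total complex computes $H^\bullet(K,D)$. Taking $D$-cohomology first, we
see that in degrees at most $2$ it also computes $H^\bullet(Y,\cO_Y)$.
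Now apply Proposition \ref{P:Y}.
\end{proof}

\subsection{Solving the Maurer--Cartan equation}

\begin{proof}[Proof of Proposition \ref{P:phi}]
Let $B = \bigwedge \g^* \otimes \Omega(Z)$. From now on $d$ denotes the
total differential of $B$, formed from the Chevalley--Eilenberg
differential with trivial coefficients and the de Rham differential. It
acts on the coefficients of $L = B[[z]] = \bigwedge \g^* \otimes K$.
Both $(L,d,\{\cdot\,,\cdot\})$ and $(L[[t]],d,[\cdot\,,\cdot]_*)$ are
differential graded Lie algebras, and the first is the reduction of the
second modulo $t$.

View $x \mapsto \hat\mu_x$ as an element
$\hat\mu \in \g^* \otimes K^0$, and put
$\alpha_0 = \theta + \hat\mu \in L^1$. Then
\begin{equation} \label{e:MC0}
d\alpha_0 + \tfrac12\{\alpha_0,\alpha_0\} = \sigma.
\end{equation}
Indeed, the components of this equation in $K^2$, $\g^* \otimes K^1$ and
$\bigwedge^2\g^* \otimes K^0$ are the definition of $\sigma$, the
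identity $D\hat\mu_x = 0$, and the identity
$\{\hat\mu_x,\hat\mu_y\} = \hat\mu_{[x,y]}$.

The operator $\delta = d + \{\alpha_0,\cdot\}$ makes $L$ the total
Chevalley--Eilenberg complex of $\g$ with coefficients in the complex
$(K,D)$, on which $x \in \g$ acts by $\{\hat\mu_x,\cdot\}$. So there is
a spectral sequence $H^p(\g,H^q(K,D)) \Rightarrow H^{p+q}(L,\delta)$. By
Lemma \ref{L:K} and \eqref{e:Whitehead}, its three terms with $p+q=2$
are zero. Hence
\begin{equation} \label{e:H2}
H^2(L,\delta) = 0.
\end{equation}

For $\alpha \in L^1[[t]]$ put
$R(\alpha) = d\alpha + \frac12[\alpha,\alpha]_* - \sigma$. Since
$\sigma$ is closed and central, we have the Bianchi identity
$dR(\alpha) + [\alpha,R(\alpha)]_* = 0$. By \eqref{e:MC0},
$R(\alpha_0) \equiv 0 \bmod t$. Suppose that
$\alpha \equiv \alpha_0 \bmod t$ and
$R(\alpha) \equiv t^k c \bmod t^{k+1}$, with $k \ge 1$ and $c \in L^2$.
The Bianchi identity gives $\delta c = 0$, so $c = \delta b$ for some
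$b \in L^1$ by \eqref{e:H2}. Then
\[
R(\alpha - t^k b) \equiv t^k(c - \delta b) = 0 \mod t^{k+1}.
\]
Passing to the limit, we obtain $\alpha \equiv \alpha_0 \bmod t$ with
$R(\alpha) = 0$.

Let $\Phi : \g \to \bC[Z][[z,t]]$ be the component of $\alpha$ in
$\g^* \otimes K^0[[t]]$. It reduces to $\hat\mu$ modulo $t$. The
component of the equation $R(\alpha) = 0$ in
$\bigwedge^2 \g^* \otimes K^0[[t]]$ reads
$[\Phi(x),\Phi(y)]_* = \Phi([x,y])$. Evaluating $\Phi$ at any point of
$\pi^{-1}(\chi)$ gives $\varphi$.
\end{proof}

\section{Finding the representation} \label{S:rep}

Fix $\varphi$ as in Proposition \ref{P:phi}, and write $\bar a$ for the
reduction of $a \in A$ modulo $t$. Choose a basis $x_1,\dots,x_n$ of
$\m$ consisting of eigenvectors for $\ad h$. Put
\[
u_i = \varphi(x_i) - \chi(x_i), \qquad
I = \sum_{i=1}^n A * u_i, \qquad N = A/I.
\]

\begin{lem} \label{L:line}
The module $N$ is non-zero and has no $t$-torsion. The elements of $N$
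killed by all the $u_i$ are exactly the $\bC[[t]]$-multiples of $1+I$.
\end{lem}

\begin{proof}
Since $\chi([\m,\m]) = 0$, we have
\begin{equation} \label{e:comm}
u_i * u_j - u_j * u_i \in t^2 \sum_k \bC u_k .
\end{equation}
The series $\bar u_i$ have no constant term. By \eqref{e:m}, their
Hamiltonian vector fields are linearly independent at $\chi$, and hence
so are their differentials. Choose linear forms $v_1,\dots,v_n$ in $z$
that complete the $\bar u_i$ to a system of formal coordinates.

The Moyal product is homogeneous when $t$ and the $z_i$ are given degree
$1$. The linear terms of $t$, the $v_i$ and the $u_i$ form a basis in
degree $1$. So every element of $A$ is uniquely a formal series in the
ordered monomials $t^k v^{\va} * u^{\vb}$, where $k \ge 0$,
$\va,\vb \in \bZ_{\ge 0}^n$, and all products are Moyal products.

The ideal $I$ consists of the series that involve only monomials with
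$\vb \ne 0$. Indeed, such a series lies in $I$, as we see by grouping
its terms according to their last factor. Conversely, \eqref{e:comm}
lets us reorder $u^{\vb} * u_i$ into a $\bC[t]$-combination of monomials
$u^{\vb'}$ with $\vb' \ne 0$. It follows that $N \cong \bC[[v,t]]$ as a
$\bC[[t]]$-module, and that
\[
N/tN = \bC[[z]]/(\bar u_1,\dots,\bar u_n) \cong \bC[[v]].
\]

Clearly the $u_i$ kill $1+I$. Suppose that they kill $w = a+I$. Since
$a * u_i \in I$, we get $t^2[u_i,a]_* \in I$, and so $[u_i,a]_* \in I$.
By \eqref{e:comm} the derivations $\{\bar u_i,\cdot\}$ preserve the
ideal $(\bar u_1,\dots,\bar u_n)$. They induce $n$ derivations of
$\bC[[v]]$, which kill the image of $w$ in $N/tN$. These derivations are
linearly independent at the origin, so they generate all the
$\partial/\partial v_j$ over $\bC[[v]]$. Thus the image of $w$ is a
constant $c$, and $w = c(1+I) + tw'$ for some $w' \in N$. As $N$ has no
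$t$-torsion, $w'$ is again killed by the $u_i$. Iterating gives
$w \in \bC[[t]](1+I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $V = N[t^{-1}]$, a vector space over $\bC((t))$. Let $x \in \g(j)$
act on $V$ as left multiplication by $t^{-j-2}\varphi(x)$; the exponent
is the one from the Kazhdan grading. This makes $V$ a $\g$-module, since
for $x \in \g(i)$ and $y \in \g(j)$ we have
\[
t^{-i-j-4}\bigl(\varphi(x) * \varphi(y) - \varphi(y) * \varphi(x)\bigr)
= t^{-i-j-2}\varphi([x,y]).
\]
If $x_i \in \g(j)$, then $x_i - \chi(x_i)$ acts as $t^{-j-2}u_i$,
because $\chi(x_i) = 0$ unless $j=-2$. By Lemma \ref{L:line}, the
Whittaker vectors in $V$ therefore form a line over $\bC((t))$. The
action \eqref{e:Wh} of $U(\g,e)$ on this line is $\bC((t))$-linear, so
it is given by a homomorphism of unital $\bC$-algebras
\[
U(\g,e) \to \bC((t)).
\]

The image is a non-zero commutative algebra. It has at most countable
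dimension over $\bC$, since $U(\g,e)$ embeds in $Q_\chi$. Its quotient
by a maximal ideal is thus a field of at most countable dimension over
$\bC$. This field is $\bC$, because $\bC$ is algebraically closed and
the field of rational functions in one variable has uncountable
dimension. We have obtained a homomorphism $U(\g,e) \to \bC$, as
required.
\end{proof}

\section{An example} \label{S:example}

Let $\g$ be of type $G_2$ and let $e$ be a short root vector, the case
computed in \cite[\S 6]{GRU}. The orbits in $\overline{\bO}$ have
dimensions $8$, $6$ and $0$. By \cite{LS}, the normalization $X$ is the
closure of the minimal nilpotent orbit of $\mathfrak{so}_7$. Hence
$X^\circ = X \setminus \{0\}$ is already smooth, no blowing up is
needed, and $Y$ is that minimal orbit. It is the union of $\bO$ and a
subvariety of codimension $2$. The calculation in \cite{GRU} shows that
$U(\g,e)$ has exactly two $1$-dimensional representations. The argument
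above produces one of them without using any relation in $U(\g,e)$.

\end{document}
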